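\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CIE}{C_{\mathrm{S-IE}}}
\newcommand{\CCF}{C_{\mathrm{S-CF}}}

\begin{document}

\title{On the Power of Cooperation:\\ Is One Bit per Channel Use Enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noorzad, Effros, Langberg, and Ho showed that a cooperation facilitator
can raise the sum-capacity of a multiple access channel by an amount
almost exponential in the cooperation rate. In this paper, we give a
short proof of their theorem. Our channel delivers its two $m$-bit
inputs if they are orthogonal and erases them otherwise. Its analysis
needs only Jensen's inequality and the orthogonality of the Hadamard
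matrix. The proof also gives more than the original statement:
cooperation at rate one increases the sum-capacity by at least $m-6$,
while no channel with $m$-bit inputs can gain more than $m$ at any
cooperation rate.
\end{abstract}

\section{Introduction}

Transmitters that share a channel can often send more if they
coordinate their inputs. Coordination itself requires communication,
so it is natural to compare the rate it consumes with the rate it
delivers.

When the encoders of a discrete memoryless multiple access channel
(DM-MAC) confer directly, as in the model of Willems \cite{Willems}, the
gain in sum-capacity never exceeds the total conferencing rate.
Noorzad, Effros, Langberg, and Ho \cite{NELH} found that matters are
very different when the encoders are helped by a \emph{cooperation
facilitator} (CF), a node that sees both messages. They showed that for
some channels with $m$-bit inputs, a cooperation rate slightly above
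$\log m$ yields a gain of about $(3-\sqrt5)m\approx0.76m$.

Their channel erases the input pairs marked ``bad'' in a binary matrix,
and the CF steers the encoders to a ``good'' pair. The matrix is
obtained by the probabilistic method, using Hoeffding's inequality.
To bound the sum-capacity without cooperation, they write each input
distribution as a mixture of nested uniform distributions, control the
mixture weights by entropy, derive two quadratic constraints on the
rates, and optimize over the convex hull of the resulting region.

Can the theorem be proved without these steps? We keep the erasure
mechanism of \cite{NELH} and declare a pair good when its inner product
modulo 2 is zero. The CF then needs to send only one bit per channel
use. Without the CF, the encoders face a simple obstacle. Input pairs
that take more than $m$ bits to describe are erased about half of the
time, and no pair takes more than $2m$ bits. The output should therefore
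carry only about $m$ bits. One pointwise inequality,
(\ref{eq:pointwise}) below, and one bilinear estimate turn this
observation into a proof.

Section~\ref{sec:prior} recalls the channel without cooperation and
discusses related results. Section~\ref{sec:model} defines the CF model
and states the theorem.

\section{Prior Work}\label{sec:prior}

A DM-MAC consists of finite alphabets
$\mathcal X_1,\mathcal X_2,\mathcal Y$ and a transition law
$p(y|x_1,x_2)$. At blocklength $n$, the messages $W_1$ and $W_2$ are
independent, and $W_i$ is uniform on
$\{1,\dots,\lceil2^{nR_i}\rceil\}$. With \emph{independent encoders}
(IE), the codeword $X_i^n$ is a function of $W_i$ alone. The decoder
estimates $(W_1,W_2)$ from $Y^n$. A pair $(R_1,R_2)$ is achievable if
the average error probability can be made to vanish as $n\to\infty$,
and the \emph{sum-capacity} is the supremum of $R_1+R_2$ over achievable
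pairs. Ahlswede \cite{Ahlswede} and Liao \cite{Liao} proved that
\begin{equation}\label{eq:AL}
  \CIE=\max_{p(x_1)p(x_2)}I(X_1,X_2;Y).
\end{equation}
This is the only result we quote in the proof. Throughout, logarithms
are to base 2.

Work that followed \cite{NELH} showed that for many fixed channels, the
gain from a CF has infinite slope at cooperation rate zero
\cite{Cost,Unbounded}. Langberg and Effros \cite{SingleBit} showed that
under the maximal-error criterion, a single bit over the whole block can
enlarge the capacity region of a network. These results concern
vanishing cooperation rates, whereas the theorem of \cite{NELH} concerns
growing alphabets.

Channels that reward inputs satisfying an algebraic condition also
appear in the study of nonlocal correlations, in the work of Quek and
Shor \cite{QuekShor} and Leditzky et al.\ \cite{Leditzky}. The closest
to ours is the sum-product-lock channel of Yao and Jafar
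\cite{YaoJafar}. For two senders, it takes inputs
$(a_i,b_i)\in\F_q^\times\times\F_q$ and outputs $(a_1,a_2)$ if
$b_1+b_2=a_1a_2$, and an erasure otherwise. By sorting inputs into
probability levels and applying a forbidden-subgraph argument, they show
that non-signaling assistance nearly doubles its sum-capacity. The key
that opens their lock is a field element, about half of an input symbol.
The theorem of \cite{NELH} calls for a much shorter key, and ours is a
single bit.

The property of the inner product that we use is Lindsey's lemma; see
\cite{BFS}. Chor and Goldreich \cite{CG} applied it to show that the
inner product of two independent sources is nearly unbiased once their
min-entropies sum to sufficiently more than $m$.
Lemma~\ref{lem:bias} below is an integrated form of their estimate.
More recently, Cai and Zhu \cite{CaiZhu} studied the Shannon entropies
of independent vectors with a predictable inner product through a
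conversion to min-entropy.

\section{The Cooperation Facilitator: Model and Result}\label{sec:model}

In the CF model of \cite{NELH} with \emph{cooperation rate}
$\delta\ge0$, the facilitator computes
\[
  Z=\phi_n(W_1,W_2)\in\{1,\dots,\lceil2^{n\delta}\rceil\}
\]
and sends it to both encoders. The codeword $X_i^n$ is then a function
of $(W_i,Z)$. All other definitions are unchanged. We write
$\CIE^{(m)}$ and $\CCF^{(m)}$ for the two sum-capacities of the
$m^{\text{th}}$ channel in a sequence.

\begin{thm}\label{thm:main}
For every $m\ge1$, there is a DM-MAC with
$|\mathcal X_1|=|\mathcal X_2|=2^m$ such that for every cooperation rate
$\delta\ge1$,
\[
  m-6\le\CCF^{(m)}-\CIE^{(m)}\le m.
\]
The upper bound holds for every $\delta\ge0$.
\end{thm}

The main theorem of \cite{NELH} follows at once.

\begin{cor}[{\cite[Theorem 1]{NELH}}]\label{cor:NELH}
Let $\epsilon>0$, and let the cooperation rates $\delta_m\le m$ satisfy
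$\delta_m-\log m\to\infty$. Then there are DM-MACs with input alphabets
$\{1,\dots,2^m\}$ for which
\[
  \CCF^{(m)}-\CIE^{(m)}\ge(3-\sqrt{5+4\epsilon})m-\delta_m
\]
for all sufficiently large $m$, and
$\CCF^{(m)}-\CIE^{(m)}\le m+\delta_m$ for all $m$.
\end{cor}

Indeed, $\delta_m\ge1$ for all large $m$, and $m-6\ge(3-\sqrt5)m$ for
$m\ge26$. The same channels thus serve for every $\epsilon$ and every
sequence $\{\delta_m\}_m$.

We define the channel in Section~\ref{sec:channel}.
Section~\ref{sec:CF} proves
\begin{equation}\label{eq:cf}
  2m-2\le\CCF^{(m)}\le2m,
\end{equation}
where only the lower bound requires $\delta\ge1$, and
Section~\ref{sec:IE} proves
\begin{equation}\label{eq:ie}
  m\le\CIE^{(m)}\le m+\log(5e).
\end{equation}
Since $\log(5e)<4$, Theorem~\ref{thm:main} follows by subtraction.

\section{Channel Construction}\label{sec:channel}

Identify both input alphabets with $\F_2^m$, and let $x_1\cdot x_2$
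denote the inner product modulo 2.

\textbf{Channel Definition:} On input $(x_1,x_2)$, the output is
\[
  y=\begin{cases}
    (x_1,x_2) & \text{if } x_1\cdot x_2=0,\\
    E & \text{if } x_1\cdot x_2=1,
  \end{cases}
\]
where $E$ is an erasure symbol.

The outer bound for independent encoders rests on the following
classical fact, in which $\|\cdot\|$ is the Euclidean norm. Both lemmas
of this paper are proved in the appendices.

\begin{lem}[Lindsey]\label{lem:lindsey}
For all $f,g:\F_2^m\to\mathbb R$,
\[
  2^{-m/2}\sum_{x_1,x_2}(-1)^{x_1\cdot x_2}f(x_1)g(x_2)\le\|f\|\,\|g\|.
\]
\end{lem}

\section{Inner and Outer Bounds for the CF Sum-Capacity}\label{sec:CF}

Let $\delta\ge1$. In each channel use, encoder $i$ has a fresh message
block $w_i\in\F_2^{m-1}$. The CF sends the bit $z=w_1\cdot w_2$, and the
encoders transmit
\[
  x_1=(w_1,1),\qquad x_2=(w_2,z).
\]
Then $x_1\cdot x_2=z+z=0$, so the decoder reads $w_1$ and $w_2$ from the
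output. Hence $(m-1,m-1)$ is achievable with zero error.

For the outer bound, let $\delta$ be arbitrary. The output $Y^n$ is a
function of $(X_1^n,X_2^n)$, so it takes at most $2^{2mn}$ values. The
probability of correct decoding is therefore at most
$2^{n(2m-R_1-R_2)}$, which forces $R_1+R_2\le2m$. This proves
(\ref{eq:cf}).

\section{Inner and Outer Bounds for the IE Sum-Capacity}\label{sec:IE}

If encoder 2 always transmits the zero vector, nothing is erased. Thus
$(m,0)$ is achievable, which is the lower bound in (\ref{eq:ie}).

For the upper bound, let $X_1$ and $X_2$ be independent with
distributions $p_1$ and $p_2$. By (\ref{eq:AL}), it suffices to show
that $H(Y)\le m+\log(5e)$. Give each symbol $x$ of encoder $i$ the
description length
\[
  u_i(x)=\min\Big\{m,\log\frac1{p_i(x)}\Big\}\in[0,m],
\]
with $u_i(x)=m$ if $p_i(x)=0$. Give the outputs the lengths
\[
  \ell(x_1,x_2)=u_1(x_1)+u_2(x_2),\qquad \ell(E)=0.
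\]
Since $2^{-u_i(x)}\le p_i(x)+2^{-m}$, we have $\sum_x2^{-u_i(x)}\le2$,
and so $\sum_y2^{-\ell(y)}\le2\cdot2+1=5$. By Jensen's inequality, as in
the usual source coding converse,
\begin{equation}\label{eq:jensen}
  H(Y)-\Ex[\ell(Y)]=\Ex\Big[\log\frac{2^{-\ell(Y)}}{p(Y)}\Big]\le\log5.
\end{equation}

Next, let $L=u_1(X_1)+u_2(X_2)$ and write $a^+=\max\{a,0\}$. Then
\begin{equation}\label{eq:pointwise}
  \ell(Y)\le m+(-1)^{X_1\cdot X_2}(L-m)^+.
\end{equation}
If $X_1\cdot X_2=0$, this says $L\le\max\{L,m\}$. If $X_1\cdot X_2=1$,
it says $(L-m)^+\le m$, which holds because $L\le2m$.

Independence makes the last term of (\ref{eq:pointwise}) small on
average.

\begin{lem}\label{lem:bias}
With $X_1$, $X_2$, and $L$ as above,
\[
  \Ex\big[(-1)^{X_1\cdot X_2}(L-m)^+\big]\le\log e.
\]
\end{lem}

Combining (\ref{eq:jensen}), (\ref{eq:pointwise}), and
Lemma~\ref{lem:bias} gives
\[
  H(Y)\le\log5+m+\log e.
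\]
This proves (\ref{eq:ie}), and with it Theorem~\ref{thm:main}.

\section{Conclusion}

We have proved the theorem of \cite{NELH} with an explicit channel, on
which one bit of cooperation per channel use buys at least $m-6$ bits of
sum-capacity. Only the constant 6 can be improved. For any DM-MAC with
$|\mathcal X_1|=2^m$ and any cooperation rate, Fano's inequality gives
$\CCF\le\max_{p(x_1,x_2)}I(X_1,X_2;Y)$, and
\[
  I(X_1,X_2;Y)\le H(X_1)+I(X_2;Y|X_1)\le m+\CIE.
\]
The last step is (\ref{eq:AL}) applied with $X_1$ held constant.

\appendices

\section{Proof of Lemma \ref{lem:lindsey}}

Let $A$ be the matrix with entries $2^{-m/2}(-1)^{x_1\cdot x_2}$. The
inner product of rows $x$ and $x'$ is
$2^{-m}\sum_{v\in\F_2^m}(-1)^{(x+x')\cdot v}$. It equals 1 if $x=x'$.
Otherwise it equals 0, since flipping $v$ in a coordinate where $x$ and
$x'$ differ changes the sign of the summand. Thus $A$ is orthogonal, and
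$f^{\mathsf T}Ag\le\|f\|\,\|Ag\|=\|f\|\,\|g\|$.

\section{Proof of Lemma \ref{lem:bias}}

For $a,b\in[0,m]$, the set $\{t:m-b<t<a\}$ lies in $[0,m]$ and has
length $(a+b-m)^+$. Hence
\[
  (L-m)^+=\int_0^m\mathbf 1\{t<u_1(X_1)\}\,
  \mathbf 1\{m-t<u_2(X_2)\}\,dt.
\]
For $i=1,2$ and $t\in[0,m]$, define
\[
  f_{i,t}(x)=2^{t/2}\,p_i(x)\,\mathbf 1\{t<u_i(x)\}.
\]
By independence and Lemma~\ref{lem:lindsey},
\begin{align*}
  \MoveEqLeft[1]\Ex\big[(-1)^{X_1\cdot X_2}(L-m)^+\big]\\
  &=\int_0^m2^{-m/2}\sum_{x_1,x_2}(-1)^{x_1\cdot x_2}
     f_{1,t}(x_1)f_{2,m-t}(x_2)\,dt\\
  &\le\int_0^m\|f_{1,t}\|\,\|f_{2,m-t}\|\,dt\\
  &\le\frac12\int_0^m\big(\|f_{1,t}\|^2+\|f_{2,t}\|^2\big)\,dt.
\end{align*}
The last step uses $ab\le(a^2+b^2)/2$ and replaces $t$ by $m-t$ in the
second term. Finally, since $p_i(x)2^{u_i(x)}\le1$,
\begin{align*}
  \int_0^m\|f_{i,t}\|^2\,dt
  &=\sum_xp_i(x)^2\int_0^{u_i(x)}2^t\,dt\\
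  &\le(\log e)\sum_xp_i(x)^2\,2^{u_i(x)}\le\log e.
\end{align*}

\end{document}
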